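\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{algpseudocode}
\usepackage{algorithm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
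\newtheorem{definition}[theorem]{Definition}

\title[The Damped-Bold-Line Monte Carlo Method]{The Damped-Bold-Line Diagrammatic Monte Carlo Method:\\ Open Quantum Dynamics at a Cost Independent of Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We propose a diagrammatic Monte Carlo method for a finite quantum system coupled to a harmonic bath. It is based on an exact recurrence relation whose bold lines are the propagators of a master equation. The estimator has no time-step error and no truncation error, and one sample takes at most seven steps on average. Suppose that the bath correlation function is integrable, that the Fermi golden rule predicts relaxation, and that the coupling is below a fixed threshold. We prove that the estimator is then bounded uniformly in time. An observable at any time, or in the steady state, is therefore obtained with error $\delta$ at cost $O(\delta^{-2})$. In this regime the result removes the numerical sign problem of the bold-thin-bold method of Cai, Wang and Yang, and it removes the dependence on time from the known polynomial and quasi-polynomial cost bounds. No analyticity of the spectral density is needed. For an Ohmic bath with a hard cutoff and Kondo parameter $\xi$, the same cost holds up to times $\exp(b/\sqrt{\xi})$ for some $b>0$.
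\end{abstract}

\maketitle

\section{Introduction}

The reduced dynamics of a quantum system in a harmonic bath is needed throughout quantum optics, chemical physics and quantum information. It is expensive to compute because the bath has memory \cite{FV}. Deterministic methods store this memory, either as a path history \cite{MM}, as a hierarchy of auxiliary operators \cite{TK}, or as a tensor network \cite{TEMPO,WSYC}. Their cost for a final time $t$ and an error $\delta$ has been bounded in several cases. Vilkoviskiy and Abanin \cite{VA} give a bond dimension of order $t^4/\delta^2$ for the Ohmic bath at zero temperature. Short exponential decompositions of the bath are constructed in \cite{Huang}. For piecewise analytic spectral densities, Trowbridge \cite[Theorem 9]{Trow} obtains the running time $2^{O(\log^3(t/\delta))}$, and a polynomial running time for gapped baths at zero temperature. These bounds rely on analyticity, and they grow with $t$.

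For weak coupling one may use a master equation instead \cite{Redfield,Davies,NR}, at a cost that hardly depends on $t$. Higher-order master equations can be very accurate \cite{AN}. At a given coupling, however, they leave an error that further computation does not remove.

Diagrammatic Monte Carlo methods sample the Dyson series and can reach any accuracy, but their variance grows rapidly with $t$. This is the numerical sign problem. It is mitigated by bold lines \cite{GRM} and by the inchworm method \cite{CGRM,CLY}, which also has a steady-state version \cite{EGC}. The error bounds in \cite{CLYerr} still grow at least exponentially in $t$. Extending \cite{CLYfast}, Cai, Wang and Yang \cite{BTB} found a recurrence relation that reuses the earlier part of the series at each time step, and combined it with bold lines in the bold-thin-bold (BTB) method. They recommend it for relatively weak coupling, and they leave the avoidance of the sign problem in that regime to future work.

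In this paper we show that the sign problem can be removed at sufficiently weak coupling. We derive a different recurrence relation, whose bold lines decay in time, and sample it by a random walk. We call the result the damped-bold-line (DBL) method. Write the bath correlation function as $C=\xi c$, where $\xi$ is the coupling parameter. We prove the following.
\begin{itemize}
\item If $c$ is integrable and the golden rule condition holds, then for all small $\xi$ the cost is $O(1+\theta(\xi)^2/\delta^2)$, uniformly in $t\in[0,\infty]$ (Theorem~\ref{thm:main}). Here $\theta(\xi)\to0$ as $\xi\to0$. For the Ohmic bath with exponential cutoff, $\theta(\xi)=O(\xi\log(1/\xi))$.
\item If the spectral density has a hard cutoff, so that $c$ is not integrable, the cost is $O(1+\delta^{-2})$ for $t<\exp(b/\sqrt\xi)$ (Theorem~\ref{thm:edge}).
\item If $c$ is integrable and nothing is assumed about the system, the estimator grows at most like $\exp(O(\xi\theta(\xi))\,t)$ (Theorem~\ref{thm:nomix}). The corresponding bound for the Dyson series is $\exp(O(\xi)\,t)$.
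\end{itemize}
To our knowledge, the first statement is the first cost bound for the exact dynamics in such baths that does not depend on time. Unlike the bounds of \cite{VA,Trow}, it requires weak coupling.

The closest mathematical work is that of De Roeck and Kupiainen \cite{DRK}. Under the hypotheses of our first statement they prove convergence to a steady state by a polymer expansion. From their work we take the observation that corrections to a relaxing Markov evolution are damped because they are traceless. Their polymer weights are infinite sums of diagrams over long time blocks, and they do not derive an algorithm. Our change of unknown in Section~\ref{sec:rec} is modelled on the near-identity transformations in \cite{SSO,NR}, but we keep its remainder exactly. The sampling follows the von Neumann--Ulam scheme \cite{FL}, and the backward exploration of the past resembles perfect simulation of chains with long memory \cite{CFF}. That an additional Markovian dissipation reduces the sign problem was observed numerically in \cite{VS}.

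The paper is arranged as follows. Section~\ref{sec:dyson} introduces the model and proves the recurrence relation. Section~\ref{sec:dbl} reviews the BTB method, defines the DBL method, and bounds its error and cost under an explicit condition. Section~\ref{sec:weak} verifies this condition for weakly coupled baths and compares the methods. Section~\ref{sec:conc} concludes. All results are analytical, and no numerical experiments are reported.

\section{Recurrence relation for Dyson series with marks}
\label{sec:dyson}

\subsection{Spin-boson model and Dyson series}

\subsubsection{Spin-boson model}
We consider the Hamiltonian
\[
H=H_s\otimes\id_b+\id_s\otimes H_b+W\otimes W_b ,
\]
where $H_s$ and $W$ are Hermitian $d\times d$ matrices and $W$ has operator norm $\|W\|_\infty\leqslant1$. The bath consists of harmonic oscillators, and $W_b$ is linear in their positions. The spin-boson model is the case $H_s=\epsilon\hat\sigma_z+\Delta\hat\sigma_x$, $W=\hat\sigma_z$. The initial state is $\rho_s\otimes\rho_b$, with $\rho_b$ thermal at inverse temperature $\beta\in(0,\infty]$. The bath enters through the correlation function
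\begin{equation}\label{eq:C}
C(\tau)=\frac1\pi\int_0^\infty J(\omega)\Big[\coth\Big(\frac{\beta\omega}2\Big)\cos\omega\tau-\ii\sin\omega\tau\Big]\dd\omega ,
\end{equation}
where $J\geqslant0$ is the spectral density and $0<C(0)<\infty$. A continuous $J$ is understood as a limit of finite baths.

We want the reduced density matrix $\rho(t)$. In the notation of \cite{BTB}, $B(\tau_1,\tau_2)=C(|\tau_1|-|\tau_2|)$ and $\tr(\hat O_s\rho(t))=\tr(\rho_sG(-t,t))$.

We write $\|\cdot\|_1$ for the trace norm, and $\|\cdot\|$ for the norm that it induces on linear maps of matrices. Define
\[
\Lc X=-\ii[H_s,X],\qquad \Ac X=-[W,X],\qquad \Wc_+X=WX,\qquad \Wc_-X=-XW,
\]
and put $C_+=C$, $C_-=\overline C$. Then $\e^{v\Lc}$ is an isometry, $\|\Ac\|\leqslant2$ and $\|\Wc_\pm\|\leqslant1$.

\subsubsection{Dyson series}
We fold the two branches of the time contour onto the single interval $[0,t]$. In the Dyson series, each interaction vertex multiplies the state either from the left or from the right. By Wick's theorem the vertices are paired into arcs. The contraction of a pair at times $s<u$ is $C(u-s)$ if the earlier vertex acts from the left, and $\overline{C(u-s)}$ if it acts from the right. It does not depend on the side of the later vertex. After summing over that side, an arc consists of a map $\Wc_\sigma$ at $s$, a map $\Ac$ at $u$, and the factor $C_\sigma(u-s)$, with $\sigma=\pm$.

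We also allow vertices that belong to no arc.

\begin{definition}
A \emph{mark} is a pair $(s,\sigma)$ with $s>0$ and $\sigma=\pm$. For a finite set $S$ of marks with distinct times in $(0,t]$, let
\begin{equation}\label{eq:dyson}
\rho(t;S)=\sum_{n=0}^\infty\frac1{n!}\sum_{\sigma_1,\dots,\sigma_n}\int_{0<s_j<u_j<t}\dd\boldsymbol s\,\dd\boldsymbol u\;\prod_{j=1}^nC_{\sigma_j}(u_j-s_j)\;\mathcal U\rho_s .
\end{equation}
Here $\mathcal U$ is the chronological product, with later times on the left, of $\Wc_\sigma$ at each mark, $\Wc_{\sigma_j}$ at each $s_j$, $\Ac$ at each $u_j$, and $\e^{v\Lc}$ on each intervening segment of $[0,t]$, where $v$ is the length of the segment.
\end{definition}

A term with two arcs and two marks (crosses) is drawn as
\begin{center}
\begin{tikzpicture}
\draw[thick] (0,0)--(7,0);
\draw[thick] (0,-0.1)--(0,0.1); \draw[thick] (7,-0.1)--(7,0.1);
\draw (0.8,0) to[bend left=55] (3.2,0);
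\draw (2.4,0) to[bend left=55] (5.8,0);
\foreach \x in {0.8,2.4,3.2,5.8} \fill (\x,0) circle (1.6pt);
\node at (1.6,0) {$\times$}; \node at (4.5,0) {$\times$};
\node[below] at (0,-0.1) {$0$}; \node[below] at (7,-0.1) {$t$};
\node[below] at (0.8,-0.1) {$s_1$}; \node[below] at (2.4,-0.1) {$s_2$};
\node[below] at (3.2,-0.1) {$u_1$}; \node[below] at (5.8,-0.1) {$u_2$};
\node[below] at (4.5,-0.1) {$a$};
\end{tikzpicture}
\end{center}
The $n$th term of \eqref{eq:dyson} has norm at most $(2C(0)t^2)^n\|\rho_s\|_1/n!$, so the series converges absolutely. It is the Dyson series for the partial trace of the joint evolution in which $\Wc_\sigma\otimes\id_b$ is applied at each mark. In particular $\rho(t;\emptyset)=\rho(t)$. Unitary evolution, the maps $\Wc_\sigma\otimes\id_b$ and the partial trace do not increase the trace norm. Hence, for every matrix $\rho_s$,
\begin{equation}\label{eq:apriori}
\|\rho(t;S)\|_1\leqslant\|\rho_s\|_1 .
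\end{equation}
This bound passes to continuous baths by dominated convergence in \eqref{eq:dyson}.

For $S\neq\emptyset$, let $(a,\sigma_*)$ be the latest mark, let $S^-$ be the set of the other marks, and put $\Wc_*=\Wc_{\sigma_*}$. For $S=\emptyset$ put $a=0$. For a map-valued kernel $\mathcal K_\sigma(\tau)$ we abbreviate
\[
\av{\mathcal K}(t;S)=\sum_{\sigma=\pm}\int_0^t\mathcal K_\sigma(\tau)\,\rho\big(t;S\cup(t-\tau,\sigma)\big)\,\dd\tau .
\]

\begin{lemma}\label{lem:hier}
We have $\rho(0;\emptyset)=\rho_s$, and $\rho(a;S)=\Wc_*\rho(a;S^-)$ for $S\ne\emptyset$. On $[a,\infty)$ the function $t\mapsto\rho(t;S)$ is locally Lipschitz, and almost everywhere
\begin{equation}\label{eq:hier}
\partial_t\rho(t;S)=\Lc\rho(t;S)+\av{C\Ac}(t;S).
\end{equation}
\end{lemma}

\begin{proof}
The first two identities are read off from \eqref{eq:dyson}. The terms with no vertex in $(a,t)$ sum to $\e^{(t-a)\Lc}\rho(a;S)$. In every other term, the latest vertex is the later end $u\in(a,t)$ of an arc. There are $n$ choices for this arc, which turns $1/n!$ into $1/(n-1)!$. Remove the arc and keep its earlier end as a mark. What remains is a general term of \eqref{eq:dyson} on $[0,u]$ with one more mark. Thus
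\[
\rho(t;S)=\e^{(t-a)\Lc}\rho(a;S)+\int_a^t\e^{(t-u)\Lc}\av{C\Ac}(u;S)\,\dd u ,
\]
which is the integral form of \eqref{eq:hier}.
\end{proof}

For $S=\emptyset$, equation \eqref{eq:hier} is the integro-differential equation of \cite{CLYfast,BTB} in the Schr\"odinger picture. The marks make the family of equations closed.

\subsection{Recurrence relation with damped bold lines}
\label{sec:rec}
Iterating \eqref{eq:hier} only reproduces the Dyson series, whose propagators do not decay. We therefore move the main effect of the arcs into the propagator. Fix a time horizon $T\in(0,\infty]$.

\begin{definition}\label{def:trial}
A \emph{trial kernel} is a pair of locally absolutely continuous map-valued functions $\Nc_\pm$ on $[0,T)$ such that $\tr(\Nc_\sigma(\tau)X)=0$ for all $X$. Given a trial kernel, define
\begin{gather*}
\Dc=\sum_\sigma\Nc_\sigma(0)\Wc_\sigma,\qquad \Lambda=\Lc+\Dc,\qquad
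\Rc_\sigma=C_\sigma\Ac+\Nc_\sigma'+\Nc_\sigma\Lc-\Lambda\Nc_\sigma,\\
\Qc(t;S)=\sum_\sigma\int_0^t\Nc_\sigma(\tau)\,\av{C\Ac}\big(t;S\cup(t-\tau,\sigma)\big)\,\dd\tau .
\end{gather*}
We call $\e^{v\Lambda}$ the \emph{damped bold line}.
\end{definition}

The maps $\Dc$, $\Lambda$, $\Nc_\sigma$ and $\Rc_\sigma$ all take values in the traceless matrices. In Section~\ref{sec:weak} the trial kernel is chosen so that $\Lambda$ is a generator of Redfield type and $\Rc_\sigma$ is small. The following identity holds for every choice.

\begin{theorem}\label{thm:rec}
For $a\leqslant t<T$,
\begin{equation}\label{eq:rec}
\begin{split}
\rho(t;S)={}&\e^{(t-a)\Lambda}\rho(a;S)-\av{\Nc}(t;S)+\e^{(t-a)\Lambda}\av{\Nc}(a;S)\\
&+\int_a^t\e^{(t-u)\Lambda}\av{\Rc}(u;S)\,\dd u+\int_a^t\e^{(t-u)\Lambda}\Qc(u;S)\,\dd u .
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Fix $\sigma$ and put $f(u,s)=\Nc_\sigma(u-s)\rho(u;S\cup(s,\sigma))$. For $s$ different from the times in $S$, Lemma~\ref{lem:hier} shows that $u\mapsto f(u,s)$ is absolutely continuous on $[\max(a,s),t]$, with
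\[
\partial_uf(u,s)=(\Nc_\sigma'+\Nc_\sigma\Lc)(u-s)\,\rho\big(u;S\cup(s,\sigma)\big)+\Nc_\sigma(u-s)\av{C\Ac}\big(u;S\cup(s,\sigma)\big).
\]
If $s>a$, the initial value is $f(s,s)=\Nc_\sigma(0)\Wc_\sigma\rho(s;S)$. Integrate over $u\in(\max(a,s),t)$ and over $s\in(0,t)$, and sum over $\sigma$. Fubini's theorem applies by \eqref{eq:apriori} and gives
\[
\av{\Nc}(t;S)-\av{\Nc}(a;S)=\int_a^t\big[\Dc\rho+\av{\Nc'+\Nc\Lc}+\Qc\big](u;S)\,\dd u .
\]
Together with \eqref{eq:hier}, this shows that $\tilde\rho=\rho+\av{\Nc}$ satisfies
\[
\partial_t\tilde\rho=\Lambda\rho+\av{C\Ac+\Nc'+\Nc\Lc}+\Qc=\Lambda\tilde\rho+\av{\Rc}+\Qc .
\]
Duhamel's formula on $[a,t]$ now gives \eqref{eq:rec}.
\end{proof}

The right-hand side of \eqref{eq:rec} has five terms and no infinite series. Each term involves the same unknown $\rho(\cdot\,;\cdot)$ with at most two more marks. The two integrals over $u$ may run over an arbitrarily long interval, but there the bold line acts on traceless matrices. If the master equation relaxes, it decays on these matrices.

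\section{Damped-bold-line diagrammatic Monte Carlo method}
\label{sec:dbl}

\subsection{Review of the BTB method}
\label{sec:review}
The BTB method \cite{BTB} solves \eqref{eq:hier} with $S=\emptyset$ by Heun's scheme. Its bold lines resum arcs whose ends lie on the same branch of the contour. The segment joining the two branches is kept thin, so that the part of the series already computed can be carried to the next step by a fixed linear map. Arcs joining the two branches are therefore never resummed. These arcs carry the gain terms of the master equation, and their typical number grows with $t$.

The series is truncated at an odd order $\bar M$. Up to time $t$, the sample allocation in \cite[Section 2.2]{BTB} uses, before rounding, $\Ms_0(2t)^m\mathcal B^{(m+1)/2}/(m-1)!!$ samples of order $m$, where $\Ms_0$ and $\mathcal B$ are constants. As $\bar M\to\infty$ the total tends to
\begin{equation}\label{eq:btbcost}
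2\Ms_0\mathcal Bt\,\e^{2\mathcal Bt^2}.
\end{equation}
For a fixed $\bar M$ the total is polynomial in $t$, but no uniform bound on the truncation error is given.

\subsection{The damped-bold-line method}
Choose probability densities $p_C,p_N,p_R$ on $(0,\infty)$ and constants $\Gamma,\nu,\kappa$ such that, almost everywhere on $(0,T)$,
\begin{equation}\label{eq:env}
4|C|\leqslant\Gamma p_C,\qquad 2\|\Nc_\sigma\|\leqslant\nu p_N,\qquad 2\|\Rc_\sigma\|\leqslant\kappa p_R .
\end{equation}
Choose also $M\geqslant1$, $\gamma>0$ and $\mu\geqslant0$ such that for all $v\geqslant0$
\begin{equation}\label{eq:mix}
\|\e^{v\Lambda}\|\leqslant M\e^{\mu v},\qquad
\|\e^{v\Lambda}X\|_1\leqslant M\e^{(\mu-\gamma)v}\|X\|_1\quad\text{if }\tr X=0 .
\end{equation}
The case of main interest is $\mu=0$. The performance of the method is governed by
\begin{equation}\label{eq:eta}
r=\kappa+\nu\Gamma,\qquad \eta=30M\Big(\nu+\frac{M^2r}{\gamma}\Big).
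\end{equation}
These numbers depend only on three one-dimensional integrals and on the $d^2\times d^2$ matrix $\Lambda$.

We sample \eqref{eq:rec} by a random walk on states $x=(t,S)$, going backward in time. Each step makes one of the five moves in Table~\ref{tab:moves}, which correspond in order to the five terms of \eqref{eq:rec}. The following variables are drawn independently:
\begin{itemize}
\item the signs $\sigma,\sigma'$, uniformly;
\item the time $v$, with density $\gamma\e^{-\gamma v}$;
\item the lag $\tau$, with density $p_R$ in move 3 and $p_N$ otherwise;
\item the lag $\tau'$, with density $p_C$.
\end{itemize}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{|c|c|c|c|}
\hline
Move & Probability & Map $\Phi$ & New state $x'$\\ \hline
0 & $3/4$ & $\frac43\,\e^{(t-a)\Lambda}\Wc_*$ & $(a,\,S^-)$\\
1 & $1/16$ & $-32\,\dfrac{\Nc_\sigma(\tau)}{p_N(\tau)}$ & $\big(t,\,S\cup(t-\tau,\sigma)\big)$\\
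2 & $1/16$ & $32\,\e^{(t-a)\Lambda}\dfrac{\Nc_\sigma(\tau)}{p_N(\tau)}\Wc_*$ & $\big(a,\,S^-\cup(a-\tau,\sigma)\big)$\\
3 & $1/16$ & $\dfrac{32\,\e^{\gamma v}}{\gamma}\,\e^{v\Lambda}\dfrac{\Rc_\sigma(\tau)}{p_R(\tau)}$ & $\big(u,\,S\cup(u-\tau,\sigma)\big)$\\
4 & $1/16$ & $\dfrac{64\,\e^{\gamma v}}{\gamma}\,\e^{v\Lambda}\dfrac{\Nc_\sigma(\tau)}{p_N(\tau)}\dfrac{C_{\sigma'}(\tau')}{p_C(\tau')}\Ac$ & $\big(u,\,S\cup(u-\tau,\sigma)\cup(u-\tau',\sigma')\big)$\\[6pt] \hline
\end{tabular}
\medskip
\caption{Moves from the state $(t,S)$. Here $u=t-v$.}
\label{tab:moves}
\end{table}

If $S=\emptyset$, move 0 has $\Phi=\frac43\e^{t\Lambda}$ and leads to a terminal state $\partial$. We set $\rho(\partial)=\rho_s$. A move is \emph{void} if it would create a mark at a time $\leqslant0$, or if it is move 3 or 4 and $u\leqslant a$. A void move has $\Phi=0$ and ends the walk. In particular, move 2 is void when $S=\emptyset$. Almost surely all marks have distinct times, earlier than the current time.

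Each $\Phi$ is the corresponding integrand of \eqref{eq:rec} divided by its sampling density. For moves 0 and 2 we have also used Lemma~\ref{lem:hier} to extract the latest mark. Theorem~\ref{thm:rec} therefore states that
\begin{equation}\label{eq:onestep}
\rho(x)=\Ex\big[\Phi\,\rho(x')\big].
\end{equation}
At the starting state $(t,\emptyset)$ the first term of \eqref{eq:rec} is $\e^{t\Lambda}\rho_s$, which is known. We only sample the other four. This gives Algorithm~\ref{algo}.

\begin{algorithm}[ht]
\caption{One sample $Y$ of $\rho(t)-\e^{t\Lambda}\rho_s$}\label{algo}
\begin{algorithmic}[1]
\State Set $x_0\gets(t,\emptyset)$
\State Make one of the moves 1--4, each with probability $1/4$, to obtain $(\Phi_1,x_1)$, and set $n\gets1$
\While{the last move was not void and $x_n\neq\partial$}
\State Make a move from $x_n$ according to Table~\ref{tab:moves} to obtain $(\Phi_{n+1},x_{n+1})$
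\State Set $n\gets n+1$
\EndWhile
\State \textbf{return} $Y=\frac14\Phi_1\Phi_2\cdots\Phi_n\rho_s$
\end{algorithmic}
\end{algorithm}

\subsection{Error and cost of the DBL method}
Define the height of a state by $h(t,S)=|S|+1$, and let $\partial$ have height $0$ and time $0$. Put $z=4M/3$.

\begin{lemma}\label{lem:move}
A non-void move from a state $x$ at time $t$ to a state $x'$ at time $t'$ satisfies
\[
\|\Phi\|\leqslant\eta^{\chi}\,z^{h(x)-h(x')}\,\e^{\mu(t-t')},
\]
where $\chi=0$ for move 0 and $\chi=1$ for the other moves.
\end{lemma}

\begin{proof}
Use \eqref{eq:env} and \eqref{eq:mix}. In moves 3 and 4 the bold line acts on the range of $\Rc_\sigma$ or $\Nc_\sigma$, which is traceless, so its decay cancels the factor $\e^{\gamma v}$. For moves $0,\dots,4$, the quantity $\e^{-\mu(t-t')}\|\Phi\|$ is thus at most
\[
z,\qquad16\nu,\qquad16M\nu,\qquad\frac{16M\kappa}\gamma,\qquad\frac{16M\nu\Gamma}\gamma .
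\]
The height changes by $-1,1,0,1,2$, respectively. Multiplying by $z^{h(x')-h(x)}$ gives
\[
1,\qquad\frac{64}3M\nu,\qquad16M\nu,\qquad\frac{64}3\frac{M^2\kappa}\gamma,\qquad\frac{256}9\frac{M^3\nu\Gamma}\gamma .
\]
Each of the last four numbers is at most $\eta$.
\end{proof}

\begin{theorem}\label{thm:mc}
Assume \eqref{eq:env}, \eqref{eq:mix} and $\eta\leqslant1$. Let $\rho_s$ be a density matrix and $t<T$. Denote by $n$ the number of moves in Algorithm~\ref{algo}, and by $k\geqslant1$ the number of moves of types 1--4. Then:
\begin{enumerate}
\item[\textbf{(a)}] $\Ex\,n\leqslant7$, and $\mathbb P(n>j+1)\leqslant\frac94\big(\frac{57}{64}\big)^j$ for all $j\geqslant0$;
\item[\textbf{(b)}] $\|Y\|_1\leqslant\frac M3\,\eta^k\,\e^{\mu t}$ almost surely;
\item[\textbf{(c)}] $\rho(t)=\e^{t\Lambda}\rho_s+\Ex\,Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
After the first move the height is at most $3$. Its later increments are independent, and equal $-1,0,1,2$ with probabilities $\frac34,\frac1{16},\frac18,\frac1{16}$. The algorithm stops no later than the first visit of this integer walk to $0$. An increment $\zeta$ satisfies
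\[
\Ex\,\zeta=-\tfrac12,\qquad \Ex\,(3/2)^\zeta=\tfrac{57}{64}.
\]
If $n>j+1$, the height after $j$ increments is at least $1$. Markov's inequality then gives the tail bound in (a). By Wald's identity the mean hitting time from height $h$ is $2h$, so $\Ex\,n\leqslant1+6$.

If a void move occurs, then $Y=0$. Otherwise we multiply the bounds of Lemma~\ref{lem:move}. The heights telescope from $1$ to $0$ and the times from $t$ to $0$. Hence $\|Y\|_1\leqslant\frac14\eta^kz\,\e^{\mu t}$, which is (b).

For (c), let $Y_j=\frac14\Phi_1\cdots\Phi_j\rho(x_j)$ for $1\leqslant j<n$, and $Y_j=Y$ for $j\geqslant n$. The first move is chosen with probability $1/4$ instead of $1/16$. So \eqref{eq:rec} gives $\Ex\,Y_1=\rho(t)-\e^{t\Lambda}\rho_s$. By Lemma~\ref{lem:move} and \eqref{eq:apriori},
\[
\|Y_j\|_1\leqslant\tfrac14z\,\e^{\mu t}\qquad\text{for all }j .
\]
Conditioning on the first $j$ moves and using \eqref{eq:onestep}, we get $\Ex\,Y_{j+1}=\Ex\,Y_j$. By (a), $Y_j\to Y$ almost surely. Dominated convergence completes the proof.
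\end{proof}

We measure cost with $d$ fixed. One unit is charged for an arithmetic operation, for a draw from one of the one-dimensional densities, and for an evaluation of a density or of $C$, $\Nc_\sigma$, $\Rc_\sigma$ or $\e^{v\Lambda}$. Including the bookkeeping of the marks, a sample costs $O(n^2)$. By (a), its expected cost is bounded by a constant.

\begin{corollary}\label{cor:cost}
Under the assumptions of Theorem~\ref{thm:mc}, let $\|\hat O_s\|_\infty\leqslant1$. Then $\tr(\hat O_s\rho(t))$ is estimated without bias, with root-mean-square error at most $\delta$, at expected cost
\[
O\big(1+M^2\eta^2\e^{2\mu t}\delta^{-2}\big).
\]
If $\mu=0$ and $T=\infty$, then $\rho(\infty)=\lim_{t\to\infty}\rho(t)$ exists, and the same holds for $t=\infty$ with $\e^{2\mu t}$ replaced by $1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:mc}, the mean of $\Ms$ independent samples of $\tr(\hat O_sY)$ has mean-square error at most $M^2\eta^2\e^{2\mu t}/(9\Ms)$. This proves the first claim.

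Let $\mu=0$ and $T=\infty$. Since $\Lambda\rho_s$ is traceless, $\partial_t\e^{t\Lambda}\rho_s=\e^{t\Lambda}\Lambda\rho_s$ decays exponentially. So $\e^{t\Lambda}\rho_s$ has a limit $\rho_\Lambda$.

Define $Y^{(\infty)}$ by running Algorithm~\ref{algo} from time $0$ on the half-line $(-\infty,0]$, with the following changes. Marks may have any negative time. When $S=\emptyset$, move 2 is void, moves 3 and 4 are never void, and move 0 contributes $\frac43\rho_\Lambda$ in place of $\Phi_n\rho_s$. The proofs of (a) and (b) are unchanged, so this walk stops, having reached only a finite distance into the past.

Use the same random numbers for every $t$. Once $t$ exceeds this distance, the walk for $t$ is a translate of the limiting walk. The two samples then differ only in the last factor, which converges to $\frac43\rho_\Lambda$. Thus $Y\to Y^{(\infty)}$ almost surely and boundedly, and $\rho(t)\to\rho_\Lambda+\Ex\,Y^{(\infty)}$.
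\end{proof}

Part (b) also controls the convergence of the resummed series. Discarding all samples with $k>\bar k$ changes the result by at most $\frac M3\eta^{\bar k+1}\e^{\mu t}$. When $\mu=0$ and $\eta<1$, the order needed for a given accuracy is therefore independent of $t$.

\section{Results for weakly coupled baths}
\label{sec:weak}

\subsection{Choice of the trial kernel}
Let $K(\tau)$ be a locally absolutely continuous matrix function, and set
\begin{equation}\label{eq:K}
\Nc_+X=-[K,X],\qquad\Nc_-X=-[K^\dagger,X],\qquad E=CW+K'+\ii[H_s,K].
\end{equation}
The Jacobi identity gives
\[
\Rc_+X=-[E,X]-\Dc\Nc_+X,\qquad\Rc_-X=-[E^\dagger,X]-\Dc\Nc_-X,
\]
where
\begin{equation}\label{eq:D}
\Dc X=-[K(0),WX]+[K(0)^\dagger,XW],\qquad\|\Dc\|\leqslant4\|K(0)\|_\infty .
\end{equation}
Hence \eqref{eq:env} holds with
\begin{equation}\label{eq:consts}
\Gamma=4\int_0^T|C|,\qquad\nu=4\int_0^T\|K\|_\infty,\qquad\kappa=4\int_0^T\|E\|_\infty+4\|K(0)\|_\infty\,\nu ,
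\end{equation}
and with densities proportional to $|C|$, $\|K\|_\infty$ and $\|E\|_\infty+4\|K(0)\|_\infty\|K\|_\infty$. Any of these functions may be replaced by an upper bound that is easier to sample.

Write $W(v)=\e^{\ii vH_s}W\e^{-\ii vH_s}$. For an integrable function $f$ and $\ell>0$, define
\[
K_{f,\ell}(\tau)=\int_\tau^\ell f(\tau')\,W(\tau'-\tau)\,\dd\tau'\quad(\tau\leqslant\ell),\qquad K_{f,\ell}(\tau)=0\quad(\tau>\ell).
\]
Differentiation and the triangle inequality give
\begin{equation}\label{eq:Kprop}
\begin{gathered}
fW+K_{f,\ell}'+\ii[H_s,K_{f,\ell}]=fW\,\mathbf 1_{\tau>\ell},\\
\|K_{f,\ell}(0)\|_\infty\leqslant\int_0^\infty|f|,\qquad\int_0^\infty\|K_{f,\ell}\|_\infty\leqslant\int_0^\ell\tau|f(\tau)|\,\dd\tau .
\end{gathered}
\end{equation}
If $C$ is integrable, $T=\infty$ and $K=K_{C,\ell}$, it follows that
\begin{equation}\label{eq:nur}
\nu\leqslant4\int_0^\ell\tau|C(\tau)|\,\dd\tau,\qquad r\leqslant4\int_\ell^\infty|C(\tau)|\,\dd\tau+2\Gamma\nu .
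\end{equation}
The integral defining $K_{f,\ell}$ need not be evaluated exactly. If a tabulated approximation is used for $K$, its error appears in $E$ and is sampled with the rest. It changes $\eta$ and causes no bias.

\subsection{Integrable correlation functions}
Let $C=\xi c$ with $c$ fixed and integrable, and put
\[
\theta(\xi)=\int_0^\infty|c(\tau)|\min(1,\xi\tau)\,\dd\tau .
\]
By dominated convergence, $\theta(\xi)\to0$ as $\xi\to0$.

Decompose $W=\sum_\omega W_\omega$ with $[H_s,W_\omega]=\omega W_\omega$, where $\omega$ runs over the differences of eigenvalues of $H_s$ (the Bohr frequencies). Put
\[
g(\omega)=\int_0^\infty c(\tau)\e^{\ii\omega\tau}\,\dd\tau,\qquad K_0=\sum_\omega g(\omega)W_\omega .
\]
Let $\Dc_0$ be given by \eqref{eq:D} with $K_0$ in place of $K(0)$. Let $\Pc_\omega$ be the spectral projection of $\Lc$ for the eigenvalue $-\ii\omega$. Then $\Dc^\natural=\sum_\omega\Pc_\omega\Dc_0\Pc_\omega$ is the Davies generator \cite{Davies}:
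\[
\Dc^\natural X=\sum_\omega\Big(-\ii\im g(\omega)\,[W_\omega W_\omega^\dagger,X]+2\re g(\omega)\big(W_\omega^\dagger XW_\omega-\tfrac12\{W_\omega W_\omega^\dagger,X\}\big)\Big).
\]

\begin{definition}
The \emph{golden rule condition} holds if $\e^{v\Dc^\natural}X\to0$ as $v\to\infty$ for every traceless $X$.
\end{definition}

This is the assumption made in \cite{DRK}. A standard averaging argument transfers the decay to $\Lambda$.

\begin{lemma}\label{lem:mix}
Assume the golden rule condition, and let $K$ depend on $\xi$ so that $K(0)/\xi\to K_0$ as $\xi\to0$. There are constants $M$ and $\gamma_0>0$ such that, for all small $\xi$, \eqref{eq:mix} holds with $\mu=0$ and $\gamma=\gamma_0\xi$.
\end{lemma}

\begin{proof}
Write $\Dc=\xi\Dc_\xi$, so that $\Dc_\xi\to\Dc_0$. The map
\[
\Zc=\sum_{\omega\ne\omega'}\frac{\Pc_\omega\Dc_0\Pc_{\omega'}}{\ii(\omega-\omega')}
\]
satisfies $\Lc\Zc-\Zc\Lc=\Dc^\natural-\Dc_0$. Consequently
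\[
(\id+\xi\Zc)^{-1}\Lambda(\id+\xi\Zc)=\Lc+\xi\Dc^\natural+\xi\mathcal G_\xi,
\]
where
\[
\mathcal G_\xi=(\id+\xi\Zc)^{-1}\big(\Dc_\xi-\Dc_0+\xi\Dc_\xi\Zc-\xi\Zc\Dc^\natural\big)\longrightarrow0 .
\]
All these maps preserve the space of traceless matrices. On this finite-dimensional space, the golden rule condition gives $\|\e^{v\Dc^\natural}\|\leqslant M_0\e^{-2\gamma_0v}$ for some $M_0$ and $\gamma_0>0$. Since $\Dc^\natural$ commutes with $\Lc$, we get $\|\e^{v(\Lc+\xi\Dc^\natural)}\|\leqslant M_0\e^{-2\gamma_0\xi v}$ there. By Duhamel's formula and Gr\"onwall's inequality, adding $\xi\mathcal G_\xi$ multiplies this bound by at most $\e^{M_0\|\mathcal G_\xi\|\xi v}$. Undoing the similarity, we obtain for small $\xi$
\[
\|\e^{v\Lambda}X\|_1\leqslant2M_0\e^{-\gamma_0\xi v}\|X\|_1\qquad(\tr X=0).
\]
For a general $X$, use
\[
\e^{v\Lambda}X=\e^{v\Lc}X+\int_0^v\e^{(v-u)\Lambda}\Dc\,\e^{u\Lc}X\,\dd u .
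\]
The range of $\Dc$ is traceless, so $\|\e^{v\Lambda}\|\leqslant1+2M_0\|\Dc_\xi\|/\gamma_0$. This is bounded as $\xi\to0$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $C=\xi c$ with $c$ integrable, and assume the golden rule condition. There are $\xi_0>0$ and $A<\infty$, depending only on $H_s$, $W$ and $c$, with the following property. For $0<\xi\leqslant\xi_0$, every density matrix $\rho_s$ and every $t\in[0,\infty]$, the DBL method with $K=K_{C,1/\xi}$ is unbiased and
\[
\|Y\|_1\leqslant A\,\theta(\xi)\qquad\text{almost surely}.
\]
An observable of norm at most one is obtained with root-mean-square error $\delta$ at expected cost $O(1+\theta(\xi)^2/\delta^2)$, uniformly in $t$ and $\xi$.
\end{theorem}

\begin{proof}
Take $T=\infty$. We have $K(0)/\xi=\int_0^{1/\xi}c(\tau)W(\tau)\,\dd\tau\to K_0$. By Lemma~\ref{lem:mix} we may take $\mu=0$, $\gamma=\gamma_0\xi$ and a fixed $M$. With $\ell=1/\xi$ and $\Gamma=4\xi\|c\|_{L^1}$, the bounds \eqref{eq:nur} give
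\[
\nu\leqslant4\theta(\xi),\qquad r\leqslant\big(4+32\|c\|_{L^1}\big)\,\xi\,\theta(\xi).
\]
Hence $\eta=O(\theta(\xi))$, and $\eta\leqslant1$ for small $\xi$. Apply Theorem~\ref{thm:mc} and Corollary~\ref{cor:cost}.
\end{proof}

The existence of $\rho(\infty)$ in this setting is the theorem of \cite{DRK}. The estimator and its cost are what Theorem~\ref{thm:main} adds.

The condition $\eta\leqslant1$ does not require the damping to be slow compared with the system. It also holds for any damping rate if the memory of the bath is short enough.

\begin{proposition}\label{prop:fast}
Let $C(\tau)=\tau_b^{-1}c(\tau/\tau_b)$ with $c$ integrable, and put
\[
\Lambda_0X=-\ii\big[H_s+\im g(0)\,W^2,X\big]-\re g(0)\,[W,[W,X]].
\]
Suppose that $\e^{v\Lambda_0}X\to0$ for all traceless $X$. Then for small $\tau_b$ the conclusions of Theorem~\ref{thm:main} hold with $K=K_{C,1}$ and with $\theta(\tau_b)$ in place of $\theta(\xi)$.
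\end{proposition}

\begin{proof}
Now $\Gamma=4\|c\|_{L^1}$ is fixed, and \eqref{eq:nur} gives $\nu+r=O(\theta(\tau_b))$. Moreover
\[
K(0)=\int_0^{1/\tau_b}c(\tau)W(\tau_b\tau)\,\dd\tau\longrightarrow g(0)W,
\]
so $\Lambda\to\Lambda_0$ by \eqref{eq:D}. The two Duhamel estimates in the proof of Lemma~\ref{lem:mix} give \eqref{eq:mix} with $\mu=0$ and fixed $M$ and $\gamma$. Thus $\eta=O(\theta(\tau_b))$.
\end{proof}

Without any relaxation assumption the sign problem is not removed, but it is postponed.

\begin{theorem}\label{thm:nomix}
Let $C$ be integrable and let $H_s$ be arbitrary. Put
\[
\Gamma=4\int_0^\infty|C|,\qquad r_0=4\int_0^\infty|C(\tau)|\min(1,100\,\Gamma\tau)\,\dd\tau .
\]
With $K=K_{C,1/(100\Gamma)}$ and $\gamma=50r_0$, the DBL method is unbiased for every finite $t$, and $\|Y\|_1\leqslant\frac12\e^{51r_0t}$ almost surely. If $C=\xi c$, then $r_0=O(\xi\,\theta(\xi))$.
\end{theorem}

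\begin{proof}
By \eqref{eq:nur}, $\nu\leqslant1/100$ and $r\leqslant r_0$. Apply \eqref{eq:rec} with $S=\emptyset$ to an arbitrary matrix $\rho_s$ of trace norm one. By \eqref{eq:apriori} and \eqref{eq:env},
\[
\|\av{\Nc}\|_1\leqslant\nu,\qquad\|\av{\Rc}\|_1\leqslant\kappa,\qquad\|\Qc\|_1\leqslant\nu\Gamma .
\]
Solving for the first term of \eqref{eq:rec}, we find
\[
\|\e^{t\Lambda}\|\leqslant1+\nu+r\int_0^t\|\e^{v\Lambda}\|\,\dd v .
\]
Gr\"onwall's inequality gives $\|\e^{t\Lambda}\|\leqslant1.01\,\e^{r_0t}$. So \eqref{eq:mix} holds with $M=1.01$, $\gamma=50r_0$ and $\mu=51r_0$. Then
\[
\eta\leqslant30.3\,(0.01+1.0201/50)<1,
\]
and Theorem~\ref{thm:mc} applies. The last claim follows from $\min(1,100\Gamma\tau)\leqslant\max(1,400\|c\|_{L^1})\min(1,\xi\tau)$.
\end{proof}

For comparison, bounding \eqref{eq:dyson} term by term gives $\e^{\Gamma t}$. At weak coupling, Theorem~\ref{thm:nomix} reduces this exponent by a factor $O(\theta(\xi))$. At strong coupling it gives no gain.

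\subsection{Hard frequency cutoffs}
A jump in the spectral density produces an oscillating tail of size $1/\tau$, which is not integrable. The trial kernel can absorb this tail.

\begin{theorem}\label{thm:edge}
Let $C=\xi c$, where
\begin{equation}\label{eq:edge}
c(\tau)=c_0(\tau)+\sum_{j}\frac{\alpha_j\e^{-\ii\omega_j\tau}}{1+\tau},\qquad c_0(\tau)=O\big((1+\tau)^{-2}\big),
\end{equation}
the sum is finite, and no $\omega_j$ is a Bohr frequency. Assume the golden rule condition, with $g$ defined by an improper integral. Then there are $b,\xi_0>0$ and, for $0<\xi\leqslant\xi_0$, a trial kernel with the following property. For all $t<\exp(b/\sqrt\xi)$ the DBL method is unbiased and $\|Y\|_1$ is bounded by a constant independent of $t$ and $\xi$. The expected cost is $O(1+\delta^{-2})$.
\end{theorem}

\begin{proof}
Take $T=\exp(b/\sqrt\xi)$ and $K=K_{\xi c_0,1/\xi}+K^{\mathrm{osc}}$, where
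\[
K^{\mathrm{osc}}(\tau)=\xi\sum_j\sum_\omega\alpha_jW_\omega\,\e^{-\ii\omega\tau}\int_\tau^\infty\frac{\e^{\ii(\omega-\omega_j)\tau'}}{1+\tau'}\,\dd\tau' .
\]
Integration by parts bounds the integral by $2/(|\omega-\omega_j|(1+\tau))$. Hence $\|K^{\mathrm{osc}}(\tau)\|_\infty=O(\xi/(1+\tau))$. Differentiation gives
\[
(K^{\mathrm{osc}})'+\ii[H_s,K^{\mathrm{osc}}]=-\xi(c-c_0)W .
\]
With \eqref{eq:Kprop}, this yields $E=\xi c_0W\mathbf 1_{\tau>1/\xi}$. Also $K(0)/\xi\to K_0$, so Lemma~\ref{lem:mix} applies.

Put $\Theta=b/\sqrt\xi+\log(\e/\xi)$. With constants independent of $b$ and of $\xi\leqslant1$, we have
\[
\Gamma=O(\xi\Theta),\qquad\nu=O(\xi\Theta),\qquad\|K(0)\|_\infty=O(\xi),\qquad\int_0^T\|E\|_\infty=O(\xi^2).
\]
By \eqref{eq:consts}, $r=O(\xi^2\Theta^2)$. Therefore
\[
\eta=O(\xi\Theta^2)=O\big(b^2+\xi\log^2(\e/\xi)\big).
\]
Choose first $b$ and then $\xi_0$ so small that $\eta\leqslant1$, and apply Theorem~\ref{thm:mc} and Corollary~\ref{cor:cost}.
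\end{proof}

\subsection{The spin-boson model and comparison of the methods}
The bath used in \cite{BTB} is a discretization of the Ohmic density
\[
J(\omega)=\frac\pi2\,\xi\,\omega\,\e^{-\omega/\omega_c}\,\mathbf 1_{\omega\leqslant\omega_{\max}} .
\]
For this density, \eqref{eq:C} reads $c(\tau)=\frac1{2\pi}\int_{\mathbb R}\hat c(\omega)\e^{-\ii\omega\tau}\dd\omega$ with
\[
\hat c(\omega)=\frac{\pi\omega\,\e^{-|\omega|/\omega_c}}{1-\e^{-\beta\omega}}\,\mathbf 1_{|\omega|\leqslant\omega_{\max}} .
\]
For $\beta=\infty$ this vanishes on $\omega<0$. The function $\hat c$ is continuous at $0$, and smooth with integrable derivatives on each side of $0$ up to the cutoff. Two integrations by parts give $c(\tau)=O((1+\tau)^{-2})$ if $\omega_{\max}=\infty$. If $\omega_{\max}<\infty$, they give \eqref{eq:edge} with $\omega_j=\pm\omega_{\max}$. By Fourier inversion, $2\re g=\hat c$ away from the cutoff.

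Let $\Omega=\sqrt{\epsilon^2+\Delta^2}$, and assume $\Delta\neq0$ and $2\Omega<\omega_{\max}$. The Bohr frequencies are $0$ and $\pm2\Omega$. Under $\Dc^\natural$, the population difference in the eigenbasis of $H_s$ relaxes at the rate
\[
(\Delta/\Omega)^2\big(\hat c(2\Omega)+\hat c(-2\Omega)\big)>0,
\]
and the coherences decay at least half as fast. So the golden rule condition holds. The same computation applies to any bath with integrable $c$ and $J(2\Omega)>0$.

For the spin-boson model with $\Delta\ne0$ and small $\xi$, we thus have the following cases.
\begin{itemize}
\item \emph{Ohmic bath, exponential cutoff, any fixed temperature.} The cost is $O(1+\xi^2\log^2(1/\xi)/\delta^2)$ for all $t\in[0,\infty]$.
\item \emph{Sub-Ohmic bath $J\propto\xi\omega^s\e^{-\omega/\omega_c}$ with $0<s<1$, zero temperature.} Here $c(\tau)\propto(1+\ii\omega_c\tau)^{-1-s}$ and $\theta(\xi)=O(\xi^s)$. The cost is $O(1+\xi^{2s}/\delta^2)$ for all $t\in[0,\infty]$.
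\item \emph{Ohmic bath, hard cutoff $\omega_{\max}>2\Omega$, any fixed temperature.} The cost is $O(1+\delta^{-2})$ for $t<\exp(b/\sqrt\xi)$.
\end{itemize}
These bounds should be compared with the sample count \eqref{eq:btbcost} of the BTB method, with the bond dimension $t^4/\delta^2$ of \cite{VA}, and with the running time $2^{O(\log^3(t/\delta))}$ of \cite{Trow}. Theorem~\ref{thm:main} also covers nowhere analytic spectral densities, which lie outside the hypotheses of \cite{VA,Trow}. The DBL method uses no time grid, computes no sum over pairings, and stores only the current walk.

The results have two limitations. First, the condition $\eta\leqslant1$ with $\mu=0$ is explicit but restrictive, and its constant has not been optimized. We do not claim that it holds at the values $\xi=0.2$ and $0.4$ tested in \cite{BTB}. Second, a bath of finitely many oscillators has a correlation function that does not decay. Theorem~\ref{thm:mc} applies to it only on a finite horizon, through \eqref{eq:consts}.

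\section{Conclusion}
\label{sec:conc}
We have derived an exact five-term recurrence relation for the Dyson series with marks, in which the bold line is the propagator of a master equation. A random walk on this relation gives an unbiased estimator of the full non-Markovian dynamics. When the master equation relaxes and the coupling is weak, the estimator is bounded uniformly in time for every integrable correlation function. Long times and the steady state then obey the same cost bound as short times. For hard cutoffs the bound persists up to times exponentially large in $\xi^{-1/2}$.

Several questions remain open here. A trial kernel with several marks might reduce $\eta$ enough to reach intermediate couplings. We do not know whether the time restriction for hard cutoffs can be removed. The practical range of the method, which may exceed the range that we have proved, has yet to be tested numerically.

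\end{document}
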